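# A short proof of the Finis–Lapid theorem on relation algebras of hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finis and Lapid proved that if the relation complex of a real arrangement of rank $n$ is $L$-contractible, then its $k$-th order relation algebra fits into an exact sequence of Bernstein–Lunts type and has regularity at most $n-k$. We give a short proof, based on the Künneth formula and the inequality $\operatorname{codim}(X\cap Y)\le\operatorname{codim}X+\operatorname{codim}Y$. It needs no contracting homotopy, so it works under a strictly weaker hypothesis, which holds for all free and all simplicial arrangements. We also give a short proof of their other main theorem, that restrictions of reflection arrangements are $L$-contractible.

## 1. Statements and previous work

### The relation complex

Let $U$ be a finite-dimensional vector space and $\mathcal H$ a finite set of linear hyperplanes in $U^*$, of rank $n$. Let $L$ be its lattice of flats and $L_i$ the set of flats of rank (that is, codimension) $i$. We write $x\le y$ if $x\supseteq y$, and $x\prec y$ if in addition the ranks differ by one. The symbol $\perp$ always denotes an annihilator.

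The *relation complex* $(V,\partial)$ of [BT, FL] has terms $V_i=\bigoplus_{x\in L_i}V_x$, where
$$
V_0=U,\qquad V_a=a^\perp\quad(a\in\mathcal H),\qquad 
V_x=\ker\Big(\partial\big|_{\bigoplus_{w\prec x}V_w}\Big)\quad(\operatorname{rk}x\ge2).
$$
On each $V_x$ of positive rank, $\partial$ is the evident inclusion, so it is injective there. The subcomplex $V_{\le x}=\bigoplus_{w\le x}V_w$ is the relation complex of the hyperplanes containing $x$.

The arrangement is *totally formal* [D] if $H_i(V_{\le x})=0$ for all $x\in L$ and all $i>0$.

An *$L$-homotopy* on $V$ consists of linear maps $d_0:\partial V_1\to V_1$ and $d_i:V_i\to V_{i+1}$ for $i\ge1$, such that
$$
d\partial+\partial d=\mathrm{id}\ \text{ on }V_i\quad(i\ge1),\qquad 
dV_x\subseteq\bigoplus_{y\succ x}V_y\quad(\operatorname{rk}x\ge1).
$$
The complex $V$ is *$L$-contractible* if every $V_{\le x}$ has an $L$-homotopy. This clearly implies total formality.

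### The relation algebra

Now let $U$ be real and $0\le k\le n-1$. Let $P\subseteq U$ have codimension $k$, and let $\pi:U^*\to P^*$ be the restriction map. Assume:

**(G)** $\pi$ maps every $x\in L_k$ isomorphically onto $P^*$.

The general position condition of [FL] consists of (G) and the requirement that the $\pi(x)$, $x\in L_{k+1}$, be distinct. We do not need the latter.

The hyperplanes $\pi(x)$, $x\in L_{k+1}$, form an arrangement $\mathcal H_P$ of rank $n-k$ in $P^*$. Let
$$
Z=\sum_{h\in\mathcal H_P}[-1,1]\,u_h\subset P
$$
be a dual zonotope, where $u_h$ spans $h^\perp$. All faces below are nonempty. For a face $F$ of $Z$, let $X_F\subseteq P^*$ be the space of linear functionals constant on $F$. Put
$$
R=\operatorname{Sym}V_k,\qquad 
W_F=\sum_{x\in L_{k+1},\ \pi(x)\supseteq X_F}\partial V_x\ \subseteq V_k,\qquad 
M_F=W_FR .
$$
The *$k$-th order relation algebra* is
$$
\mathfrak M=\{f:\operatorname{Vert}(Z)\to R\ \mid\ f(v)-f(v')\in M_e\text{ for every edge }e=[v,v']\}.
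$$

### Results

**Theorem A.** *Assume* (G), *and assume that $H_i(V_{\le x})=0$ for all $x\in L$ and all $i>k$. Then:*

1. *The modified Euler–Poincaré complex*
$$
0\to R\to\mathfrak M\to\bigoplus_{\dim F=1}M_F\to\bigoplus_{\dim F=2}M_F\to\cdots\to M_Z\to0
$$
*is exact. Its first map is the inclusion of the constants, and the others are cellular coboundaries.*
2. *The Castelnuovo–Mumford regularity satisfies $\operatorname{reg}\mathfrak M\le n-k$. In particular, $\mathfrak M$ is generated over $R$ in degrees at most $n-k$.*

For $L$-contractible $V$ and $P$ in general position, this is the main theorem of Finis and Lapid [FL, Theorem 6.9]. They apply it to restrictions of Coxeter arrangements by means of their other main result [FL, Theorem 4.10], which we also reprove.

**Theorem B (Finis–Lapid).** *The relation complex of any restriction of a real or complex reflection arrangement is $L$-contractible.*

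The method used for Theorem A also gives the following.

**Theorem C.** *Every simplicial arrangement is totally formal.*

### Previous work

For $k=0$, $\mathfrak M$ is the algebra of continuous piecewise polynomials. For complete simplicial fans, the corresponding exact sequence is due to Bernstein–Lunts [BL, §§15.7–8] and Brion [Br]. See [C+] for recent work on splines on arrangement fans in dimension three.

For general $k$, the only earlier proof I know is that of [FL]. It constructs a generalized Orlik–Solomon algebra, as a quotient of the free graded-commutative algebra on a truncation of $V$. It proves that this quotient is graded by the intersection lattice, and transports $L$-homotopies to it. It then identifies the quotient with a minimal complex, and compares that with the Euler–Poincaré complex.

Free arrangements are totally formal by Brandt–Terao [BT, Theorem 4.15], since localizations of free arrangements are free [OT, Theorem 4.37]. For simplicial arrangements, $H_1(V)=0$ is due to Falk–Randell [FR]; see also [MMR]. Using this, [FL, Remark 6.12] obtains the conclusion of Theorem A for simplicial arrangements of rank at most four.

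### What is new

The main contribution is the proof of Theorem A in §2. It replaces the generalized Orlik–Solomon algebra, its homotopies and the minimal complex by an ordinary tensor power. The resolution used in [FL] has its $i$-th term indexed by flats of codimension *exactly* $i$. We observe that codimension *at most* $i$ suffices, and that this condition is automatically preserved by tensor products. The argument is analogous to the standard bound for the regularity of a tensor product of vector bundles [La, §1.8].

Three elementary steps have counterparts in [FL]: the projection of zonotopes in Lemma 1, the splitting in Lemma 3, and the final regularity count. All three are proved here.

The hypothesis of Theorem A is strictly weaker than that of [FL], as an example in §4 shows. It holds for every $k$ for all free real arrangements and, by Theorem C, for all simplicial arrangements. I have not found Theorem C in the literature.

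The proof of Theorem B in §3 avoids the decompositions into indecomposables and the Coxeter numbers used in [FL]. Section 2 does not depend on §3 or §4.

## 2. Proof of Theorem A

Say that $\lambda\in P^*$ *exposes* the face of $Z$ on which it is maximal. This face $F$ is a translate of $\sum_{h\ni\lambda}[-1,1]u_h$. Hence $X_F$ is the smallest flat of $\mathcal H_P$ containing $\lambda$, and for every flat $X$ of $\mathcal H_P$,
$$
X_F\subseteq X\iff\lambda\in X. \tag{1}
$$

A *system* $A$ assigns a real vector space $A(F)$ to each face $F$, with compatible maps $A(F)\to A(F')$ for $F\subseteq F'$. Exactness, tensor products and symmetric powers of systems are defined face by face. Let $H^j(A)$ be the cohomology of the cellular cochain complex
$$
C^j(A)=\bigoplus_{\dim F=j}A(F),
$$
with the usual incidence signs. A short exact sequence of systems gives a long exact sequence in cohomology.

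For a flat $X$ of $\mathcal H_P$, define the system $\mathbb R_X$ by $\mathbb R_X(F)=\mathbb R$ if $X_F\subseteq X$ and $\mathbb R_X(F)=0$ otherwise, with identity maps between the nonzero spaces. Then
$$
\mathbb R_X\otimes\mathbb R_Y=\mathbb R_{X\cap Y}. \tag{2}
$$

**Lemma 1.** *$H^j(\mathbb R_X)=0$ for $j>\operatorname{codim}X$.*

*Proof.* By (1), the faces with $X_F\subseteq X$ are those exposed by elements of $X$. They therefore correspond bijectively to the faces of the image $\bar Z$ of $Z$ in $P/X^\perp$. The direction space of each such face contains $X^\perp$, so the projection lowers its dimension by $\operatorname{codim}X$. Orient each such face by an orientation of its image followed by a fixed orientation of $X^\perp$. Then $C^\bullet(\mathbb R_X)$ is the cellular cochain complex of the contractible space $\bar Z$, shifted to begin in degree $\operatorname{codim}X$. ∎

Call a resolution $\cdots\to N_1\to N_0\to A\to0$ *sublinear* if each $N_i$ is a finite direct sum of systems $\mathbb R_X$ with $\operatorname{codim}X\le i$.

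**Lemma 2.** *If $A$ has a sublinear resolution, then $H^j(\operatorname{Sym}^mA)=0$ for all $j>0$ and $m\ge0$.*

*Proof.* Let $N$ be such a resolution. By the Künneth formula, $T=N^{\otimes m}$ is a resolution of $A^{\otimes m}$. It is sublinear, by (2) and the subadditivity of codimension. Break it into short exact sequences
$$
0\to B_{i+1}\to T_i\to B_i\to0,\qquad B_0=A^{\otimes m}.
$$
For $j>0$, Lemma 1 gives $H^{j+i}(T_i)=0$. So the connecting maps are injections
$$
H^j(B_0)\hookrightarrow H^{j+1}(B_1)\hookrightarrow H^{j+2}(B_2)\hookrightarrow\cdots .
$$
These groups vanish once the degree exceeds $\dim Z$, so $H^j(A^{\otimes m})=0$. Finally, symmetrization makes $\operatorname{Sym}^mA$ a direct summand of $A^{\otimes m}$. ∎

**Lemma 3.** *Under the hypotheses of Theorem A, the system $A(F)=V_k/W_F$ has a sublinear resolution.*

*Proof.* Let $x\in L_{k+i}$ with $i\ge0$, and choose $z\in L_k$ containing $x$. Inside $z$, the subspace $x$ is an intersection of flats of rank $k+1$. Since $\pi:z\to P^*$ is an isomorphism, $\pi$ is injective on $x$, and $\pi(x)$ is a flat of $\mathcal H_P$ of codimension $i$. Put
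$$
N_i=\bigoplus_{x\in L_{k+i}}V_x\otimes\mathbb R_{\pi(x)},
\qquad\text{so that}\qquad 
N_i(F)=\bigoplus_{x\in L_{k+i},\ \pi(x)\supseteq X_F}V_x .
$$
The differential $\partial$ makes $N$ a complex of systems, with $N_0(F)=V_k$ and $\partial N_1(F)=W_F$.

It remains to show that $N(F)$ is exact in positive degrees. Let $\lambda$ expose $F$. By (1), a flat $x$ of rank at least $k$ contributes to $N(F)$ exactly when it meets the fiber $\pi^{-1}(\lambda)$. It then meets the fiber in a single point. Grouping the flats by this point gives
$$
N(F)=\bigoplus_{q\in\pi^{-1}(\lambda)}\ \ \bigoplus_{x\ni q,\ \operatorname{rk}x\ge k}V_x .
$$
The summand for $q$ is the part in degrees $\ge k$ of the complex $V_{\le x(q)}$, where $x(q)$ is the intersection of the hyperplanes of $\mathcal H$ through $q$. By hypothesis, it is exact in degrees $>k$. ∎

**Proof of Theorem A.** We have $\operatorname{Sym}(V_k/W_F)=R/M_F$, and $M_v=0$ for vertices $v$. Write $M$ for the system $F\mapsto M_F$. By definition $H^0(R/M)=\mathfrak M$, and by Lemmas 2 and 3, $H^j(R/M)=0$ for $j>0$. Thus
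$$
0\to\mathfrak M\to C^0(R/M)\to C^1(R/M)\to\cdots\to C^{n-k}(R/M)\to0 \tag{3}
$$
is an exact sequence of graded $R$-modules.

*Part 1.* The constant system $R$ has cohomology only in degree $0$, where it is $R$. Also $C^0(M)=0$. The long exact sequence of $0\to M\to R\to R/M\to0$ therefore gives $H^j(M)=0$ for $j\ge2$, together with the exact sequence
$$
0\to R\to\mathfrak M\to\ker\big(C^1(M)\to C^2(M)\big)\to0 .
$$
These two statements are Part 1.

*Part 2.* Each $R/M_F$ is resolved by the Koszul complex on a basis of $W_F$, so it has regularity $0$. For an exact sequence $0\to K\to C\to K'\to0$ of finitely generated graded $R$-modules, the long exact sequence of Tor gives
$$
\operatorname{reg}K\le\max(\operatorname{reg}C,\ \operatorname{reg}K'+1);
$$
see [E, Corollary 20.19]. Applying this $n-k$ times to (3), from right to left, gives $\operatorname{reg}\mathfrak M\le n-k$. ∎

## 3. Proof of Theorem B

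To construct an $L$-homotopy, it is enough to check a condition in rank two.

**Lemma 4.** *Let $\mathcal H$ be an arrangement over any field. Suppose that linear maps $s_b:\partial V_1\to b^\perp\subseteq U$, for $b\in\mathcal H$, satisfy $\sum_b s_b=\mathrm{id}$ and*
$$
\Big(\sum_{b\prec y}s_b\Big)(a^\perp)\subseteq a^\perp\qquad\text{whenever }a\prec y\in L_2. \tag{4}
$$
*Then $d_0=(s_b)_b$ extends to an $L$-homotopy on $V$.*

*Proof.* Let $i\ge1$, and suppose that $d_0,\dots,d_{i-1}$ have been constructed. Let $x\in L_i$ and $v\in V_x$. Then $c=v-d\partial v$ is a cycle. This follows from $\partial d_0=\mathrm{id}$ if $i=1$, and from the homotopy identity in degree $i-1$ otherwise.

If $c$ has a nonzero component at a flat $x'\ne x$, then $x$ and $x'$ are hyperplanes in a common flat of rank $i-1$. Hence $x\cap x'\succ x$. We can therefore write
$$
c=c_x+\sum_{y\succ x}c_y,
$$
where $c_x\in V_x$ and $c_y$ collects the components at those $x'$ with $x\cap x'=y$.

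We claim that $\partial c_y\in\partial V_x$. For $i=1$, this follows from (4), because $s_x$ takes values in $x^\perp$. For $i>1$, take $w\in L_{i-1}$ not containing $x$. In the equation
$$
\partial c_x+\sum_{y\succ x}\partial c_y=0,
$$
only the term with $y=x\cap w$ can have a nonzero $w$-component. So no term has one. Thus each $\partial c_y$ is a cycle in $\bigoplus_{w\prec x}V_w$, and the claim follows from the definition of $V_x$.

Let $v_y\in V_x$ be the unique element with $\partial v_y=\partial c_y$. Then $c_y-v_y$ is a cycle in $\bigoplus_{x'\prec y}V_{x'}$, so it equals $\partial e_y$ for a unique $e_y\in V_y$. Define $dv=\sum_{y\succ x}e_y$, which is linear in $v$. The element
$$
v-d\partial v-\partial dv=c_x+\sum_{y\succ x}v_y
$$
is a cycle in $V_x$, and hence is zero. ∎

**Proof of Theorem B.** Let a finite reflection group act on a real or complex space $E$, and fix an invariant inner product. For a mirror $h$, let $p_h$ be the orthogonal projection with kernel $h$. For a flat $y$, put
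$$
T_y=\sum_{h\supseteq y}p_h .
$$
This operator is self-adjoint. Its kernel is $y$, since $\langle T_ye,e\rangle=\sum_{h\supseteq y}\|p_he\|^2$.

A reflection in the group whose mirror contains $y$ permutes the mirrors containing $y$, so it commutes with $T_y$. Hence $T_y$ preserves the mirror of that reflection. It follows that $T_y$ preserves every flat containing $y$.

Let $\mathcal H$ be the restriction to a flat $Y$, so that $U=Y^*$. For a flat $y\subseteq Y$, let $t_y\in\operatorname{End}(U)$ be the transpose of $T_y|_Y$. These operators have three properties.

- $t_y$ is diagonalizable with image $y^\perp$, so it is invertible on $y^\perp$.
- $t_y$ preserves $a^\perp$ for each $a\in\mathcal H$ containing $y$.
- $t_y=\sum_{a\in\mathcal H,\,a\supseteq y}t_a$. Indeed, if a mirror $h$ contains $Y$, then $p_h|_Y=0$. Otherwise $h$ contains exactly one member of $\mathcal H$, namely $h\cap Y$.

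Fix $z\in L$ and consider the arrangement of all $b\in\mathcal H$ containing $z$. Its relation complex is $V_{\le z}$, and the image of its first differential is $z^\perp$. Put
$$
s_b=t_b\circ(t_z|_{z^\perp})^{-1}.
$$
Then $\sum_b s_b=\mathrm{id}$. For $a\prec y\le z$ with $y\in L_2$, the map $\sum_{b\prec y}s_b=t_y\circ(t_z|_{z^\perp})^{-1}$ preserves $a^\perp$. Lemma 4 now gives an $L$-homotopy on $V_{\le z}$. ∎

The use of sums of orthogonal projections comes from [FL, Proposition 4.8]. Their commutation property, and its stability under restriction, are familiar from the theory of Dunkl systems and $\vee$-systems [CHL, FV].

## 4. The scope of the weaker hypothesis

**Proof of Theorem C.** We call an arrangement simplicial if its chambers are simplicial cones modulo the intersection of all its hyperplanes. Equivalently, its zonotope is simple. Faces of simple polytopes are simple, so localizations of simplicial arrangements are simplicial.

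By induction on $n$, we may assume that $V_{\le x}$ is exact in positive degrees whenever $\operatorname{rk}x<n$. Replacing $U$ by $\partial V_1$, we may also assume that $\dim U=n$.

Use the notation of §2 with $k=0$ and $P=U$. The complex of systems defined in Lemma 3 is then $N(F)=V_{\le X_F}$, and $A(F)=U/W_F=X_F^*$.

Choose an outer normal for each facet $\Phi$ of $Z$. Since $Z$ is simple, the normals of the facets containing $F$ form a basis of $X_F$. Evaluation at these normals gives
$$
A\cong\bigoplus_\Phi A_\Phi,
$$
where $A_\Phi(F)=\mathbb R$ if $F\subseteq\Phi$ and $A_\Phi(F)=0$ otherwise. The complex $C^\bullet(A_\Phi)$ is the cellular cochain complex of the polytope $\Phi$. Hence $H^j(A)=0$ for $j>0$.

Suppose that $H_i(V)\ne0$ for some $i\ge1$, and take the least such $i$. The definition of $V_n$ forces $i\le n-2$. By the minimality of $i$ and the induction hypothesis, there are short exact sequences of systems
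$$
0\to B_{l+1}\to N_l\to B_l\to0\qquad(0\le l\le i),
$$
where $B_0=A$ and $B_{i+1}(F)$ is the space of $i$-cycles of $N(F)$. By Lemma 1, the connecting maps give surjections
$$
0=H^{n-i-1}(B_0)\twoheadrightarrow H^{n-i}(B_1)\twoheadrightarrow\cdots\twoheadrightarrow H^n(B_{i+1}).
$$
So $H^n(B_{i+1})=0$. This says that every $i$-cycle of $V=N(Z)$ is a sum of $i$-cycles of the complexes $N(\Phi)$, with $\Phi$ a facet. Those cycles are boundaries by induction, which contradicts $H_i(V)\neq0$. ∎

**Example: total formality does not imply $L$-contractibility.** Take the graph on $\{1,\dots,6\}$ that is the union of the triangles $123$, $124$, $235$ and $136$. Let $\mathcal H$ be the arrangement defined by the vectors $u_{ij}=e_i-e_j$ for its edges $ij$. The graph is chordal, so $\mathcal H$ is supersolvable [S]. It is therefore free [OT, Theorem 4.58], and hence totally formal.

Suppose that $V$ has an $L$-homotopy $d$. Applying $\partial$ to the homotopy identity on $V_1$ gives $\partial d_0=\mathrm{id}$. For $y\in L_2$, the space $V_y$ is nonzero only if $y$ corresponds to a triangle. The identity $d_0\partial=\mathrm{id}-\partial d_1$ then shows that $d_0(u_{ij})$ is supported on the edges of the triangles containing $ij$. Now
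$$
u_{12}=u_{14}+u_{42}=u_{16}+u_{63}+u_{35}+u_{52}.
$$
By the first expression, $d_0(u_{12})$ is supported on the edges of $124$. By the second, it is supported on the edges of $136$ and $235$. These two sets of edges are disjoint, so $d_0(u_{12})=0$. This contradicts $\partial d_0=\mathrm{id}$.
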